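\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Odd degrees prevent percolation in stable Poisson graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stable multi-matching of a Poisson process on the line has no infinite component whenever the i.i.d.\ degrees are bounded and are odd with positive probability. In particular, no constant odd degree percolates. This settles the odd half of a question of Deijfen, Holroyd and Peres for all bounded degree distributions. Bj\"orklund, Falgas-Ravry and Holmgren showed that boundedness cannot be dropped, and asked for a bounded counterexample; our theorem shows that there is none. Under the same hypotheses, the longest edge at a typical vertex exceeds $t$ with probability of order $1/t$, and a given site is desired by no vertex within distance $t$ with probability $t^{-1+o(1)}$.
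\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of parity on the connectivity of a random graph built by the stable marriage rule of Gale and Shapley \cite{GS}. Let $\cP$ be a Poisson process of intensity $1$ on $\R$, and give each $x\in\cP$ a number $D_x$ of \textbf{stubs}, where the $D_x$ are i.i.d.\ positive integers with law $\mu$. Informally, each point seeks $D_x$ different partners and prefers them to be nearby. Pairs of points are considered in order of increasing distance, and a pair is joined by an edge if both of its points still have a stub available.

To make this precise, consider a simple graph in which each vertex $x$ has degree at most $D_x$. We call $x$ \textbf{saturated} if its degree equals $D_x$. The \textbf{radius} $R_x$ is the length of the longest edge at $x$ if $x$ is saturated, and is $\infty$ otherwise. We say that $x$ \textbf{desires} a site $y\in\R$ if $|x-y|\le R_x$, and that the graph is \textbf{stable} if any two vertices that desire each other are adjacent. Deijfen, H\"aggstr\"om and Holroyd \cite{DHH} introduced this model and showed that $\cP$ almost surely carries a unique stable graph, in which every vertex is saturated. It is called the \textbf{stable multi-matching}, and is said to \textbf{percolate} if it has an infinite component.

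It was proved in \cite{DHH} that in dimensions two and higher the model percolates when all degrees are large. It was also proved there that it does not percolate in any dimension when $\mu$ is supported on $\{1,2\}$ and $\mu(1)>0$. The one-dimensional problem was taken up by Deijfen, Holroyd and Peres \cite{DHP}. They gave strong statistical evidence for percolation with constant degree $2$, while their simulations suggested the opposite for constant degree $3$. They asked whether percolation occurs exactly when $\mu$ is supported on the even integers.

Bj\"orklund, Falgas-Ravry and Holmgren \cite{BFH} then constructed percolating examples in which every degree is odd. Their distributions have unbounded support. They asked for an example with bounded support, and expected that one exists. Indeed, they conjectured that for every $\varepsilon>0$ there is a $k$ such that $\mu([k,\infty))>\varepsilon$ implies percolation. Our main result shows that there is no bounded example.

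\begin{thm}[Absence of percolation]\label{thm:main}
Suppose that $\mu$ has bounded support and gives positive mass to some odd integer. Then almost surely every component of the stable multi-matching of $\cP$ is finite.
\end{thm}

Nothing further is assumed about the support. In particular, the theorem applies to every constant odd degree, and so the conjecture just mentioned is false. It does not address distributions supported on the even integers, and the case of constant degree $2$ remains open.

The proof yields two quantitative results. Write $\P^*$ for the Palm measure, under which a point with an independent number of stubs is added at the origin.

\begin{thm}[Edge lengths]\label{thm:tail}
Under the hypotheses of Theorem \ref{thm:main}, there are constants $c,C\in(0,\infty)$ such that $c/t\le \P^*(R_0>t)\le C/t$ for all $t\ge1$.
\end{thm}

The upper bound is due to \cite{DHP}, where a parity argument is also used to show that $\E^*R_0=\infty$. For constant degree $1$, see \cite{HPPS} and the work of Eccles and Holroyd reported in \cite{BBLN}, which uses a renewal property of that case.

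Call a site \textbf{$t$-undesired} if no vertex within distance $t$ desires it.

\begin{thm}[Undesired sites]\label{thm:undesired}
Under the hypotheses of Theorem \ref{thm:main},
\[
\P(0\text{ is $t$-undesired})=t^{-1+o(1)}\qquad\text{as }t\to\infty.
\]
\end{thm}

All three theorems rely on the following proposition, which does not require odd degrees. Write $G(\omega)$ for the stable graph on a set $\omega$ of points with stubs, and $G_s(\omega)$ for the subgraph of edges of length at most $s$.

\begin{prop}[Locality]\label{prop:local}
For each $k$ there is a $K<\infty$ such that the following holds whenever $\mu$ is supported on $\{1,\ldots,k\}$. Let $s,\lambda>0$ and $a<b$. With probability at least $1-4\cdot2^{-\lambda/K}$, for every interval $J\supseteq[a-\lambda s,b+\lambda s]$ the graphs $G_s(\cP)$ and $G_s(\cP\cap J)$ have the same edges at all points of $[a,b]$.
\end{prop}

\medskip
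\paragraph{\textbf{About the proofs}}
A site is undesired when two independent events occur, one on each side of it. Either event alone prevents edges of length at most $t$ from crossing the site. Theorem \ref{thm:undesired} therefore provides cuts with density $t^{-1/2+o(1)}$. A second moment argument turns these cuts into long intervals that are disconnected from the rest of the graph, and Theorem \ref{thm:main} follows.

To make an undesired site, we delete a vertex of radius greater than $t$ and take stubs away from a bounded number of other vertices. Local modifications of stable matchings were used in \cite{HPPS,DHP}, and the device of cutting an edge by lowering degrees comes from \cite{DHH}. In our setting a lower degree need not lie in the support of $\mu$. We instead absorb a stub by placing next to the vertex a tiny configuration of points that has exactly one stub left over. Two difficulties then arise. First, there must be room for these configurations, although the vertices concerned are selected by a rare event. We show that crowded vertices can be pulled apart without changing the graph. Second, the modification must not be too far from injective. We show that if it has many preimages, then it can be undone in a way that produces an event of impossibly large probability.

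Proposition \ref{prop:local} is proved by observing that influence travels along sequences of steps of increasing length. By exchangeability, a very long such sequence must pass over a shorter one whose steps are all smaller. Iterating this produces more edges near one vertex than the degree bound allows.

\section{Cuts and the absence of percolation}

In this section we collect some basic facts, and then deduce Theorem \ref{thm:main} from Theorem \ref{thm:undesired} and Proposition \ref{prop:local}.

Throughout, $k$ is an upper bound for the support of $\mu$. The letters $c,C$ denote positive finite constants that may change from line to line but do not depend on $t$. We often use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $f\ge0$,
\[
\E\sum f(x_1,\ldots,x_n;\cP)=\int_{\R^n}\E f(x_1,\ldots,x_n;\cP\cup\{x_1,\ldots,x_n\})\,dx,
\]
where the sum is over tuples of distinct points of $\cP$, and the added points receive independent numbers of stubs with law $\mu$.

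A \textbf{configuration} is a locally finite set $\omega\subset\R$, with between $1$ and $k$ stubs at each point, such that distinct pairs are at distinct distances and there is no infinite sequence of points whose consecutive distances strictly decrease. Almost surely $\cP$ is a configuration \cite{HM}. The property is preserved by taking subsets and by adding finitely many points in general position.

Every configuration carries a stable graph. Indeed, declare $xy$ to be an edge if $x$ and $y$ have fewer than $D_x$ and $D_y$ shorter edges respectively. This recursion is well founded, because an infinite sequence of ever shorter pairs, each meeting the next, would contain an infinite path with decreasing steps.

For $t\in(0,\infty]$, call a graph \textbf{$t$-stable} if any two vertices within distance $t$ that desire each other are adjacent. The following is the usual alternating path argument.

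\begin{lemma}\label{lem:trace}
Let $J$ be an interval, and let $H$ and $H'$ be $t$-stable graphs on $\omega$ and $\omega\cap J$ respectively. Let $e$ be an edge of exactly one of them, with length at most $t$ and with an endpoint in $J$. Then there are points $x_0\notin J$ and $x_1,\ldots,x_n\in J$ such that the steps $x_{i-1}x_i$ have increasing lengths, lie alternately in $H\setminus H'$ and $H'\setminus H$, and end with $e$.
\end{lemma}

\begin{proof}
If $e$ has an endpoint outside $J$, we are done. Otherwise, in the graph not containing $e$, some endpoint $y$ of $e$ is saturated by shorter edges. One of these edges, $e'$ say, is missing from the graph containing $e$. Repeat the argument with $e'$. The endpoint selected next cannot be $y$, since $y$ has the longer edge $e$ in the graph not containing $e'$. We thus trace out a sequence with decreasing steps. It must terminate, and it can do so only by leaving $J$.
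\end{proof}

Taking $J=\R$ shows that the stable graph $G(\omega)$ is unique, and that \emph{the edges of length at most $t$ in any $t$-stable graph on $\omega$ are those of $G_t(\omega)$}. Note also that $G_t(\omega)$ is itself $t$-stable, and that it determines whether a vertex desires any given site within distance $t$.

As observed in \cite{DHP}, the vertices of radius at least $s$ in an interval of length $s$ are pairwise adjacent. Hence
\begin{equation}\label{eq:sparse}
\text{an interval of length $s$ contains at most $k+1$ vertices of radius at least $s$,}
\end{equation}
and consequently
\begin{equation}\label{eq:upper}
\P^*(R_0>t)\le (k+1)/t.
\end{equation}

Call a site $x\notin\omega$ a \textbf{$t$-cut} if no point of $(x,x+t]$ desires $x$ in $G(\omega\cap(x,\infty))$. In this case the union of the stable graphs on the two sides of $x$ is $t$-stable, so
\begin{equation}\label{eq:split}
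G_t(\omega)=G_t\bigl(\omega\cap(-\infty,x)\bigr)\cup G_t\bigl(\omega\cap(x,\infty)\bigr).
\end{equation}
The same identity holds if $x$ is $t$-undesired, since then no edge of $G_t(\omega)$ crosses $x$ and the restriction of $G_t(\omega)$ to each side is $t$-stable. Thus $x$ is $t$-undesired if and only if it is a $t$-cut both for $\omega$ and for the reflection of $\omega$ in $x$. Writing $q(t)=\P(0\text{ is a $t$-cut})$, we obtain
\begin{equation}\label{eq:square}
\P(0\text{ is $t$-undesired})=q(t)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a bounded interval $(x,z)$ \textbf{sealed} if no vertex of $G(\cP\cap(x,z))$ desires $x$. In particular, all of these vertices are then saturated. Let $g(z-x)$ be the probability of this event, and put $Q(t)=\int_0^t g$.

If $x<x'<z$ and both $(x,z)$ and $(x',z)$ are sealed, then $(x,x')$ is sealed, by \eqref{eq:split} applied to $\cP\cap(x,z)$ at $x'$. Let $Z=\{x<0:(x,0)\text{ is sealed}\}$. By independence of disjoint intervals,
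\begin{equation}\label{eq:product}
\P(x_1,\ldots,x_n\in Z)\le\prod_{i=1}^n g(x_{i+1}-x_i)
\qquad\text{for }x_1<\cdots<x_n<x_{n+1}=0.
\end{equation}
In fact equality holds, since \eqref{eq:split} also shows that a concatenation of sealed intervals is sealed.

We need two estimates on $Q$. Let $Y$ be the Lebesgue measure of the set of $t$-cuts in $[0,t]$. If $x<x'$ both belong to this set, then $(x,x')$ is sealed by \eqref{eq:split}. Hence $(\E Y)^2\le\E Y^2\le2Q(t)\E Y$. By \eqref{eq:square} and Theorem \ref{thm:undesired},
\[
Q(t)\ge \tfrac12\E Y=\tfrac12\,t\,q(t)=t^{1/2+o(1)}.
\]
The same argument applied to the measure of $Z\cap[-2t,-t]$ gives $Q(2t)-Q(t)\le2Q(t)$.

Thus $Q(2^n)\ge2^{n/3}$ for large $n$, while $Q(2^{n+1})\le3Q(2^n)$ for all $n$. Since $1.1<2^{1/3}$, the set
\[
\mathcal N=\{n\ge1:Q(2^{n+1})\ge1.1\,Q(2^n)\}
\]
has positive lower density. It follows that for each $a\ge2$ there is a $b<\infty$ such that infinitely many pairs $n'<n$ in $\mathcal N$ satisfy $a\le n-n'\le b$.

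For such a pair, put $s=2^{n'}$ and $t=2^n$. Let $W$ be the area of the set of $(x,x')\in Z^2$ with $x'\in[-2t,-t]$ and $x'-x\in[s,2s]$. Then
\[
\E W=\bigl(Q(2t)-Q(t)\bigr)\bigl(Q(2s)-Q(s)\bigr)\ge Q(2t)Q(2s)/121.
\]
Two such pairs can be interleaved in six ways. In each of them, the rightmost point is within $2t$ of $0$, two of the three gaps between the points are at most $2s$, and the third is at most $2t$. By \eqref{eq:product}, $\E W^2\le6Q(2t)^2Q(2s)^2$. Therefore
\[
\P(W>0)\ge(6\cdot121^2)^{-1}>10^{-5}.
\]

If $(x,x')$ is counted by $W$, then by \eqref{eq:split} the points of $(x,x')$ are saturated in $G(\cP\cap[-4t,0])$ by edges inside $(x,x')$. These edges have length at most $2s$. Apply Proposition \ref{prop:local} to $[-3t,-t]$, with edge length $2s$ and $\lambda=t/(2s)\ge2^{a-1}$. If $a$ is large enough, we find that with probability at least $10^{-6}$ the interval $[-3t,0]$ has a subinterval of length $2^{-b}t$ that meets no infinite component of $G(\cP)$. This holds for arbitrarily large $t$.

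The vertices in infinite components form a stationary ergodic point process. If its intensity were positive, the ergodic theorem would imply that its largest gap in $[-3t,0]$ is $o(t)$ almost surely. Its intensity is therefore zero.
\end{proof}

\section{Chains, locality, and edge lengths}

We now prove Proposition \ref{prop:local} and Theorem \ref{thm:tail}. An \textbf{$\ell$-chain} in a graph is a finite sequence of vertices whose steps have strictly increasing lengths, all at most $\ell$, such that at least one of any two consecutive steps is an edge. Its \textbf{span} is the length of its convex hull, and it \textbf{crosses} any interval contained in that hull.

We use two observations. First, an $\ell$-chain that crosses an interval $I$ with $|I|>2\ell$ has a subchain inside $I$ of span at least $|I|-2\ell$. Second, suppose that $G_\ell(\omega)$ and $G_\ell(\omega\cap J)$ differ at a vertex whose distance from $J^c$ is at least $d$. Then by Lemma \ref{lem:trace}, both graphs have an $\ell$-chain inside $J$ of span at least $d-\ell$.

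For a bounded interval $J$, let $\sigma(J)$ be the least $\ell$ for which $G(\omega\cap J)$ has an $\ell$-chain of span at least $|J|/4$, with $\sigma(J)=\infty$ if there is none. This quantity depends only on $\omega\cap J$.

\begin{lemma}\label{lem:transfer}
Let $\ell\le|J|/100$.
\begin{enumerate}
\item[\emph{i.}] If $G(\omega)$ has an $\ell$-chain crossing $J$, then $\sigma(J)\le\ell$.
\item[\emph{ii.}] If $\sigma(J)\le\ell$, then $G(\omega)$ has an $\ell$-chain inside $J$ of span at least $|J|/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a subchain in the middle third of $J$ with span at least $|J|/3-2\ell$. Either it is a chain in $G(\omega\cap J)$, or the second observation applies with $d=|J|/3$.

For (ii), the chain defining $\sigma(J)$ crosses an interval of length $|J|/12$ at distance at least $|J|/12$ from $J^c$. Take a subchain in this interval with span at least $|J|/12-2\ell$. Either it is a chain in $G(\omega)$, or the second observation applies with $d=|J|/12$.
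\end{proof}

\begin{lemma}\label{lem:speed}
There is a $K=K(k)\ge100$ such that, for $\omega=\cP$, we have $\P(\sigma(J)\le s)\le1/2$ whenever $|J|=Ks$.
\end{lemma}

\begin{proof}
Let $N=k^2+2$. Choose integers $m_1,\ldots,m_N$ successively, so large that
\[
\frac{2P_i}{m_i!}\le\frac1{2N},\qquad\text{where }P_i=\prod_{j\le i}20(m_j+2),
\]
and put $K=100P_N$. Divide $J$ into $P_i$ equal \textbf{cells} of level $i$, each of length $\rho_i=|J|/P_i\ge100s$. Set $\rho_0=|J|$.

The values of $\sigma$ on the cells of a given level are i.i.d., and the finite ones are distinct. Hence, with probability at least $1/2$, no level $i$ has $m_i$ consecutive cells along which $\sigma$ is finite and monotone. We assume this event and also that $\sigma(J)\le s$, and derive a contradiction. All chains and radii below refer to $G(\cP\cap J)$, and we apply Lemma \ref{lem:transfer} with $\omega=\cP\cap J$.

We construct nested cells $J=I_0\supset I_1\supset\cdots\supset I_N$, and $s$-chains $\Gamma_i$ inside $I_i$ of span at least $\rho_i/20$. The chain $\Gamma_0$ exists by assumption. Given $\Gamma_{i-1}$, consider its segment between its two extreme points, and suppose by symmetry that this segment runs from left to right. It crosses $m_i+1$ consecutive cells $J_1,\ldots,J_{m_i+1}$ of level $i$. For $j\le m_i$, let $\tau_j$ be the length of its first step that lands to the right of $J_j$. By Lemma \ref{lem:transfer}.i we have $\sigma(J_j)\le\tau_j$. Our assumption therefore gives some $j<m_i$ with
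\[
\sigma(J_{j+1})<\sigma(J_j)\le\tau_j.
\]
Put $I_i=J_{j+1}$, and let $\Gamma_i$ be the chain given by Lemma \ref{lem:transfer}.ii with $\ell=\sigma(I_i)$. Let $\Delta_i$ be the part of the segment from the step of length $\tau_j$ onwards. Then $\Delta_i$ crosses $I_i$ even if its last step is removed, and all its steps are longer than all steps of $\Gamma_i$.

It follows that $\Delta_1,\ldots,\Delta_N$ all cross $I_N$, and that every step of $\Delta_i$ is longer than every step of $\Delta_{i+1}$. Let $x$ be a vertex of $\Delta_1$ in $I_N$. It is neither the first nor the last vertex, so one of its steps is an edge. Thus $R_x$ exceeds the length of every step of $\Delta_2,\ldots,\Delta_N$.

For each $i\ge2$, choose a step of $\Delta_i$ other than the last, from $y'$ to $y$ say, such that $x$ lies weakly between $y'$ and $y$. Either this step or the next is an edge $e_i$ at $y$, and its length is at least $|x-y|$. So either $y=x$, or $x$ and $y$ desire each other and are adjacent. In both cases $e_i$ is incident to a neighbour of $x$. We have found $k^2+1$ distinct such edges, which is impossible.
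\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
If the conclusion fails, Lemma \ref{lem:trace} gives an $s$-chain in $G(\cP)$ that crosses $[a-\lambda s,a]$ or $[b,b+\lambda s]$. Each of these intervals contains $\lfloor\lambda/K\rfloor$ disjoint intervals of length $Ks$. By Lemma \ref{lem:transfer}.i, a crossing forces $\sigma\le s$ on all of them. By independence and Lemma \ref{lem:speed}, the total probability is at most $2\cdot2^{-\lfloor\lambda/K\rfloor}$.
\end{proof}

The lower bound on edge lengths is a quantitative form of the parity argument in \cite{DHP}.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The upper bound is \eqref{eq:upper}. Let $p>0$ be the probability of an odd degree, let $L=\lambda t$, and let $N(z)$ be the number of edges of $G_t(\cP)$ that cross $z$. If every point of $(0,3L)$ has radius at most $t$, then
\begin{equation}\label{eq:parity}
\sum_{x\in\cP\cap(0,3L)}D_x\equiv N(0)+N(3L)\pmod 2.
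\end{equation}
By Proposition \ref{prop:local}, except with probability $8\cdot2^{-\lambda/K}$, the numbers $N(0)$ and $N(3L)$ agree with those computed from $\cP\cap(-\infty,L]$ and $\cP\cap[2L,\infty)$ respectively. The latter are independent of the number of odd-degree points in $(L,2L)$, which is Poisson with mean $pL\ge p\lambda$. Hence \eqref{eq:parity} has probability at most
\[
\tfrac12(1+e^{-2p\lambda})+8\cdot2^{-\lambda/K},
\]
which is less than $3/4$ for a large constant $\lambda$. Therefore $3\lambda t\,\P^*(R_0>t)\ge1/4$.
\end{proof}

\section{Near ties and isolated neighbourhoods}

From now on $\mu$ satisfies the hypotheses of Theorem \ref{thm:main}, and $t$ is large. Call a point \textbf{$r$-isolated} if there is no other point within distance $r$ of it. For a configuration containing the origin, let $B_t$ be the set of vertices within graph distance $2$ of the origin in $G_t$. Note that $|B_t|\le(k+1)^2$. In this section we prove the following strengthening of Theorem \ref{thm:tail}.

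\begin{prop}\label{prop:room}
For every $\delta\in(0,1)$ and all sufficiently large $t$,
\[
\P^*\bigl(R_0>t\text{ and every point of $B_t$ is $t^{-\delta}$-isolated}\bigr)\ge c/t.
\]
\end{prop}

Moving a point slightly can change the graph only if some comparison of distances is nearly tied. With $t$ fixed, define an \textbf{$r$-tie} to be either a pair of points $a<b$ with $b-a\le r$, or a triple $b<a<c$ with
\[
|b+c-2a|\le r\qquad\text{and}\qquad\min(R_a,R_b,R_c,2t)\ge\tfrac12(c-b)-r.
\]
The \textbf{form} of an arbitrary pair $a<b$ is $b-a$, and that of a triple $b<a<c$ is $b+c-2a$. The \textbf{$r$-clusters} are the classes of the equivalence relation generated by belonging to a common $r$-tie.

\begin{lemma}\label{lem:clusters}
For every $\delta\in(0,1)$ there is an $M<\infty$ such that, with $\P^*$-probability $1-O(t^{-2})$, every $4t^{-\delta}$-cluster meeting $[-5t,5t]$ has at most $M$ points.
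\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop:room}]
It suffices to prove the statement with $2\delta$ in place of $\delta$. Let $F$ be the event that $R_0>t$, the conclusion of Lemma \ref{lem:clusters} holds, and some point of $B_t$ is not $t^{-2\delta}$-isolated. By Theorem \ref{thm:tail}, we need only show that $\P^*(F)=o(1/t)$.

Put $M'=(k+1)^2M$, $N=(M')^3$, and $r_i=t^{-\delta(1+i/N)}$ for $0\le i\le N$. Let $\omega\in F$, and let $S_i$ be the union of the $r_i$-clusters meeting $B_t$. Then $S_i\subseteq S_0$ and $|S_0|\le M'$. There are fewer than $N$ pairs and triples in $S_0$. We may therefore take the least $i<N$ such that none of their forms has absolute value in $(r_{i+1},r_i]$.

List the nonzero points of $S_i$ in increasing order as a vector $y\in\R^n$. Let $\cL$ be the set of forms of pairs and triples in $S_i$ that have absolute value at most $r_{i+1}$. We regard these forms as linear functions of $y$, with the origin held fixed. Since some point of $B_t$ is not $r_N$-isolated, $\cL$ contains a nonzero form. The number of possible \textbf{types} $(i,n,\cL)$ is bounded independently of $t$, so we may fix the type.

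Let $\pi$ be the orthogonal projection of $\R^n$ onto the common kernel of $\cL$. There is a constant $C_0$, depending only on $\cL$, such that $|y-\pi y|\le C_0r_{i+1}$. Define
\[
\Phi y=\pi y+\Lambda(y-\pi y),\qquad\text{where }\Lambda=t^{\delta/N}/(100C_0).
\]
The linear map $\Phi$ multiplies each form in $\cL$ by $\Lambda$, and $\det\Phi\ge\Lambda$. Let $\omega'$ be obtained from $\omega$ by moving $y$ to $\Phi y$. Each point moves by at most $\varepsilon=r_i/100$.

The form of every $r_i$-tie keeps its sign. Indeed, the tie is either disjoint from $S_i$, or is contained in $S_i$ and has its form in $\cL$. In particular, the order of all the points is preserved.

We claim that $G(\omega)$, carried along with the points, is $2t$-stable on $\omega'$. Let $a,b$ be non-adjacent vertices whose new distance is at most $2t$, labelled so that $R_a\le R_b$ in $\omega$. Then $R_a<|a-b|$. We must check that each neighbour $c$ of $a$ remains closer to $a$ than $b$ is. If $b$ and $c$ are on the same side of $a$, this follows from the preservation of order. If they are on opposite sides, it is clear unless $|b+c-2a|\le4\varepsilon$. In that case each of $R_a,R_b,R_c$ and $2t$ is at least $\frac12|b-c|-2\varepsilon$. The triple is then an $r_i$-tie, and its form keeps its sign. This proves the claim.

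It follows that $\min(R_x,2t)$ changes by at most $2\varepsilon$ at each vertex, so $R_0>t/2$ in $\omega'$. It also follows that, for $r\ge r_i$, every $r$-tie of either configuration is a $2r$-tie of the other. Let $\Sigma(\omega')$ be the union of the $2r_0$-clusters of $\omega'$ meeting $B_{2t}(\omega')$. This set contains the coordinates of $\Phi y$. It has at most $M'$ points, since each of its clusters comes from a subset of a $4r_0$-cluster of $\omega$ meeting $[-5t,5t]$.

For any configuration $\eta$ containing $0$, let $\Psi(\eta)$ be the set of increasing $n$-tuples from $\Sigma(\eta)\setminus\{0\}$ if $R_0>t/2$ and $|\Sigma(\eta)|\le M'$, and let it be empty otherwise. Write $\cP^*=\cP\cup\{0\}$. Using the Mecke formula twice, with a change of variables in between, we obtain
\[
\P^*(F\text{ occurs with the given type})
\le\int_{\R^n}\P\bigl(\Phi y\in\Psi(\cP^*\cup\Phi y)\bigr)\,dy
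=\frac{\E|\Psi(\cP^*)|}{\det\Phi}
\le\frac{2^{M'}\P^*(R_0>t/2)}{\Lambda}.
\]
By \eqref{eq:upper}, this is $o(1/t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clusters}]
We work under $\P$, and bound the clusters meeting $[-6t,6t]$ with probability $1-O(t^{-4})$. The Palm statement follows by summing over the points of $[0,1]$ and applying the Cauchy--Schwarz inequality.

Put $r=4t^{-\delta}$ and $A=t^{\delta/100}$. An $r$-tie has \textbf{level} $0$ if its diameter is at most $A^2$, and level $j\ge1$ if its diameter lies in $(A^{j+1},A^{j+2}]$. Every tie has diameter at most $5t$, so the number of levels is bounded. Let $h=\lceil8/\delta\rceil$ and $m=6h(k+1)$. We claim that for each level $j$ and each interval $I$ of length $2A^{j+3}$,
\begin{equation}\label{eq:fewties}
\P(\text{more than $m$ points of $I$ belong to ties of level $j$})=O(t^{-7}).
\end{equation}

Suppose that this event occurs for $j=0$. We can then choose $h$ ties in succession, each containing a point that is not in the earlier ones. Together they have at most $3h$ points, all in a fixed interval of length $4A^3$. Apply the Mecke formula, integrating first over the $h$ new points in reverse order. Each of them is confined to a set of length at most $2r$, so the probability is at most $C(A^9r)^h=O(t^{-7})$.

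Now let $j\ge1$, and put $s=A^j$. The three points of a level $j$ tie have radii and mutual distances at least $sA/3$. By \eqref{eq:sparse}, on the event in \eqref{eq:fewties} we can choose $h$ ties in succession, each with a \textbf{designated} point at distance at least $sA/3$ from all other points of its own tie and the earlier ties.

Divide $\R$ into cells of length $sA/20$. The chosen ties lie in a fixed collection of $O(A^2)$ cells. For a cell $T$, let $3T$ be its union with the two adjacent cells, and let $X_T$ be the set of points of $T$ with radius greater than $s$ in $G(\cP\cap3T)$. By \eqref{eq:sparse}, $|X_T|\le CA$. By Proposition \ref{prop:local}, except with probability $CA^2e^{-cA}$, every point of the chosen ties lies in the set $X_T$ of its cell.

There are at most $CA^{6h}$ ways to specify the cells of the $3h$ points and which points are designated. Fix one that is consistent with the separation above. Let $E_i$ be the event that the three sets $X_T$ specified for the $i$th tie contain a triple whose form has absolute value at most $r$. Let $T_i$ be the cell of its designated point. The configuration outside $3T_i$ determines $E_1,\ldots,E_{i-1}$, and also the other two sets involved in $E_i$. Given this information, $E_i$ requires a Poisson point of $T_i$ to lie within $r$ of one of at most $CA^2$ known sites. Thus $\P(E_1\cap\cdots\cap E_h)\le(CA^2r)^h$. Summing over the specifications gives $C(A^8r)^h$, and \eqref{eq:fewties} follows.

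By a union bound, with probability $1-O(t^{-4})$ the following holds for every level $j$: each interval of length $A^{j+3}$ meeting $[-t^2,t^2]$ contains at most $m$ points of level $j$ ties. Assume this, and for the moment use only ties contained in $[-t^2,t^2]$.

We show by induction that the classes generated by ties of levels at most $j$ have at most $m^{j+1}$ points. Suppose that such a class contains more than $m$ of the classes generated by the lower levels, which are singletons when $j=0$. Then some $m+1$ of these are linked together by level $j$ ties, and each contains a point of such a tie. Their union has diameter at most $CA^{j+2}<A^{j+3}$, a contradiction.

Thus all classes have at most some constant number $M$ of points, and so have diameter at most $5Mt$. Those meeting $[-6t,6t]$ are too far from the omitted ties to be affected by them.
\end{proof}

\section{Existence of undesired sites}

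It remains to prove Theorem \ref{thm:undesired}. Fix an odd $d$ with $\mu(d)>0$. We begin by constructing the configurations that will absorb stubs.

\begin{lemma}\label{lem:plug}
There are $m\ge1$ and a non-empty open set $\cA$ of increasing $m$-tuples in $(0,1)$ with the following property. If each point of a tuple in $\cA$ has $d$ stubs, then its stable graph leaves exactly one stub unused.
\end{lemma}

\begin{proof}
Let $j\ge3$. Take points $u_j<\cdots<u_1$ in $[0,1]$ and $v_1<v_2$ in $[3,4]$, each with $j$ stubs. In the stable graph the $u_i$ form a clique, $v_1$ is joined to $v_2$ and to $u_1,\ldots,u_{j-1}$, and $v_2$ is joined to $u_j$. The only unsaturated vertex is $v_2$, which has $j-2$ unused stubs.

Now suppose that $X$ is a finite configuration with $d$ stubs per point, whose only unsaturated vertex has $j$ unused stubs. Replace each of the $j+2$ points above by a sufficiently small copy of $X$, with the unsaturated vertex placed at that point. The union of the graphs of the copies with the graph above is stable, and its only unsaturated vertex has $j-2$ unused stubs.

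Starting from a single point, we obtain in turn $d,d-2,\ldots,1$ unused stubs. Stability is a finite collection of strict inequalities, so it persists under small perturbations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undesired}]
If $0$ is $t$-undesired, then a point added there has no edges of length at most $t$. The upper bound thus follows from \eqref{eq:upper}.

For the lower bound, fix $\delta\in(0,1)$ and put $r=t^{-\delta}$ and $\rho=3^{-k-3}r$. For $1\le i\le k$, a \textbf{plug} in slot $i$ of a point $y$ is a tuple in $y+3^i\rho+\rho\cA$ with $d$ stubs per point. It is contained in $(y,y+r/10)$. In the Mecke formula, the plugs in a given slot have total measure
\[
w=\mu(d)^m\rho^m\operatorname{Leb}(\cA)=cr^m\le r.
\]
Let $E$ be the event that $R_0>t$ and every point of $B_t$ is $r$-isolated.

\smallskip
\emph{The modification.}
Let $\omega\in E$, and let $V$ be the set of neighbours of $0$ in $G_t(\omega)$. Let $F$ be the set of edges of $G_t(\omega)$ that have an endpoint $u\in V$ and length at least $|u|$. This includes every edge of $G_t(\omega)$ at $0$. Let $U\subseteq B_t$ be the set of nonzero endpoints of edges of $F$. We view $U$ as a tuple by listing first $V$ and then $U\setminus V$, each in increasing order.

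For $y\in U$, let $n_y$ be the number of edges of $F$ at $y$, plus, if $y\in V$, the number of stubs of $y$ unused in $G_t(\omega)$. Thus $1\le n_y\le k$. Form $\omega'$ by deleting the origin and adding arbitrary plugs in slots $1,\ldots,n_y$ of each $y\in U$.

We claim that $G_t(\omega')$ is obtained from $G_t(\omega)$ by deleting $0$ and $F$, adding the stable graph of each plug, and joining the spare stub of each plug to its point $y$. In the graph just described:
\begin{itemize}
\item each $u\in V$ has radius less than $|u|$;
\item no old vertex has larger radius than it had in $G_t(\omega)$;
\item a vertex of a plug in slot $i$ has radius less than $(3^i+1)\rho$, and less than $\rho$ if it is not joined to $y$.
\end{itemize}
By the first two properties, non-adjacent old vertices within distance $t$ do not desire each other. By the third, a plug vertex desires no old vertex that is not its neighbour, no vertex in a higher slot of the same point, and no vertex in a plug of another point. Pairs within a plug are stable by Lemma \ref{lem:plug}. So the graph is $t$-stable, as claimed.

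Since $R_0>t$ in $\omega$, the only other vertices within distance $t$ that desired $0$ were those of $V$. Hence $0$ is $t$-undesired in $\omega'$.

For a vertex $y$ of any configuration, let $\kappa(y)$ be the minimum of $t$ and the distance to the nearest non-neighbour that desires $y$. Give each $y\in U$ a \textbf{parent} $p(y)$, equal to $0$ if $y\in V$, and otherwise equal to a point of $V$ joined to $y$ by an edge of $F$. Then in $\omega'$,
\begin{equation}\label{eq:parent}
r\le|y-p(y)|\le\kappa(y).
\end{equation}
The first inequality holds by isolation. For the second, let $z$ be a non-neighbour of $y$ in $\omega'$ with $|z-y|<|y-p(y)|$. If $z$ is a plug vertex, we have seen that it does not desire $y$. If $z$ was already a non-neighbour in $\omega$, then $y$ desired $z$, so $z$ did not desire $y$ and still does not. Otherwise $yz\in F$. This edge is shorter than $|y|$ if $y\in V$, so in every case $z\in V$ and $|z|\le|y-z|$. Again $z$ does not desire $y$ in $\omega'$.

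\smallskip
\emph{Valid tuples.}
The \textbf{pattern} of $\omega$, consisting of $D_0$ and the sequence $(n_y)_{y\in U}$, takes boundedly many values. By Proposition \ref{prop:room}, we can fix a pattern that occurs together with $E$ with probability at least $c/t$. Let $n=\sum n_y\le k(k+1)^2$ be its number of plugs.

Call a tuple $U$ of points of $\cP$ \textbf{valid} if $\cP$ can be obtained by the above modification from some $\omega\in E$ with this pattern and this tuple. The configuration $\omega$ is then determined by $U$, because the plugs consist of the points outside $U$ that are within $r/2$ of it. By the Mecke formula,
\begin{equation}\label{eq:valid}
\E\,\#\{\text{valid tuples}\}\ge cw^n/t.
\end{equation}
If there is a valid tuple, then $0$ is $t$-undesired. We will show that \eqref{eq:valid} continues to hold for a subfamily of the valid tuples whose size is always at most a power of $\log t$.

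Let $S$ be the set of points that occur in valid tuples. If $v\in S$, then $\cP$ has no point in $[v-r/2,v)$, so distinct points of $S$ are more than $r/2$ apart. A \textbf{spare pair} for a valid tuple $U$ is a pair of distinct non-adjacent points $v,v'\in S$ such that
\begin{equation}\label{eq:spare}
|v-v'|<\min\bigl(\kappa(v),\kappa(v')\bigr)
\quad\text{and}\quad
|v-v'|<\dist\bigl(\{v,v'\},U\cup\{0\}\bigr)\le|v-v'|/r.
\end{equation}
A valid tuple with no spare pair is called \textbf{lonely}.

\smallskip
\emph{Most valid tuples are lonely.}
Let $v,v'$ be a spare pair for $U$, and let $\omega$ be the configuration determined by $U$. The graphs $G_t(\omega)$ and $G_t(\cP)$ have the same edges at every vertex of $\omega$ outside $U\cup\{0\}$. The points $v$ and $v'$ belong to $\omega$. Each of them has a plug in slot $1$, which also belongs to $\omega$ and is attached to the rest of $G_t(\omega)$ by a single edge.

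Let $\omega''$ be obtained from $\omega$ by deleting these two plugs. Delete them from $G_t(\omega)$ as well, and add the edge $vv'$. The resulting graph is $t$-stable. Indeed, only the radii of $v$ and $v'$ change. Any vertex newly desired by $v$ is within distance $|v-v'|$ of it, and so lies outside $U\cup\{0\}$. By \eqref{eq:spare}, it is either adjacent to $v$ or does not desire $v$. The same applies to $v'$.

Thus in $\omega''$ we have $R_0>t$ and $U\subseteq B_t$. Moreover, $vv'$ is an edge with length in $[r/2,t]$ and with an endpoint within $|v-v'|/r$ of $U\cup\{0\}$. Applying \eqref{eq:sparse} at each dyadic edge length shows that any configuration has at most $Cr^{-1}\log t$ such choices of $(U,v,v')$. Finally, $\cP$ is obtained from $\omega''\setminus\{0\}$ by adding $n+2$ plugs in slots determined by $(U,v,v')$. The Mecke formula and \eqref{eq:upper} give
\[
\E\,\#\{\text{valid tuples that are not lonely}\}
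\le w^{n+2}\cdot Cr^{-1}\log t\cdot\frac Ct=o(w^n/t).
\]
Together with \eqref{eq:valid}, this yields
\begin{equation}\label{eq:lonely}
\E\,\#\{\text{lonely tuples}\}\ge cw^n/t.
\end{equation}

\smallskip
\emph{There are few lonely tuples.}
For $\ell\in[r,t]$, let $T_\ell$ be the set of points $v$ that occur in lonely tuples and have $\kappa(v)\ge\ell$. Let $I$ be a half-open interval of length $L\le\ell$, and let $T$ be a non-empty subset of $T_\ell\cap I$ whose points are at least $rL$ apart. We claim that $|T|\le C\log t$.

Choose a lonely tuple $U$ containing a point of $T$. Every point of $T$ is at distance less than $L$ from $U\cup\{0\}$, and at most $2(|U|+1)$ are at distance less than $rL$. Group the others according to the nearest point of $U\cup\{0\}$, the side of that point on which they lie, and the interval $[2^irL,2^{i+1}rL)$ containing their distance from it. There are at most $C\log t$ groups. Any two points in the same group satisfy \eqref{eq:spare}, so they are adjacent because $U$ is lonely. Each group therefore has at most $k+1$ points, which proves the claim.

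It follows that $T_\ell\cap I$ can be covered by $C\log t$ half-open intervals of length $rL$. Starting from $L=\ell$, repeat this $\lceil1/\delta\rceil+2$ times. We reach intervals shorter than $r/2$, each containing at most one point of $S$. Hence every interval of length $\ell$ contains at most $(\log t)^C$ points of $T_\ell$.

Now choose the entries of a lonely tuple in order. By \eqref{eq:parent}, each entry lies in $T_\ell$ and is within $2\ell$ of $0$ or of an earlier entry, for one of the $O(\log t)$ values $\ell=2^ir\le t$. The number of entries is bounded, so there are at most $(\log t)^C$ lonely tuples. With \eqref{eq:lonely}, we conclude that
\[
\P(0\text{ is $t$-undesired})\ge\frac{cw^n}{t(\log t)^C}\ge t^{-1-mk(k+1)^2\delta-o(1)}.
\]
Since $m$ and $k$ depend only on $\mu$, and $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
The odd degree is used in two places: in \eqref{eq:parity}, to produce vertices of large radius, and in Lemma \ref{lem:plug}, to remove one stub at a time. When all degrees are even, every finite configuration leaves an even number of stubs unused, and so plugs do not exist.
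\end{remark}

\end{document}
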